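\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[UKenglish]{babel}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\REC}{\mathrm{REC}}
\newcommand{\DNR}{\mathrm{DNR}}
\newcommand{\restr}{\mathord{\upharpoonright}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Two short proofs on covering the recursive sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give short proofs of the two theorems with which Kjos-Hanssen, Stephan and
Terwijn answered questions of Brendle, Brooke-Taylor, Ng and Nies. The first
provides a hyperimmune-free oracle that covers the recursive sets in measure and
in category but computes no Schnorr random set. We obtain it from a pigeonhole
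argument and the hyperimmune-free basis theorem, without bushy tree forcing.
The second provides a hyperimmune-free oracle that is not $\DNR$, not Schnorr
trivial and not weakly Schnorr covering. Here a majority vote on a recursive
tree replaces the original priority construction.
\end{abstract}

\section{Introduction}

\noindent
The cardinal characteristics in Cicho\'n's diagram have counterparts in
recursion theory, where one asks what an oracle can do against all recursive
objects at once. This correspondence was set up by Rupprecht \cite{Rup} and
developed by Brendle, Brooke-Taylor, Ng and Nies \cite{BBNN}, who asked which
combinations of the resulting properties occur. Kjos-Hanssen, Stephan and
Terwijn \cite[Theorems 9 and 11]{KST} settled items (7) and (9) of
\cite[Question 4.1]{BBNN}. We reprove both results in full, as
Theorems~\ref{seven} and~\ref{nine} below.

The solution of (7) in \cite{KST} rests on the theorem of Khan and Miller
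\cite{KM} that there are arbitrarily slow-growing $\DNR$ functions computing no
Kurtz random set, which is proved by forcing with bushy trees. We let the oracle
be the cover itself. Slow growth is then not needed, and a single $\Pi^0_1$
class suffices. The pigeonhole step, Lemma~\ref{pigeon}, is a relative of the
smallness preservation property in \cite{KM} and of the partition arguments of
Liu \cite{Liu}, who also uses tests as oracles. Measuring a family by the size of
the sets it can cover is an idea from creature forcing; see Klausner and
Mej\'{\i}a \cite{KlM}.

The solution of (9) in \cite{KST} is a long priority construction, which has to
guess which martingales are total and to keep track of their capital and of
Kolmogorov complexity. We instead force with recursive trees, in the manner of
Miller and Martin \cite{MM}, and deal with each functional once. Our trees are
recursive versions of the lim-sup trees of set theory \cite{RS}. Lim-sup
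forcing is used to separate $\mathrm{cof}(\mathcal N)$ from
$\mathrm{non}(\mathcal N)$ in \cite{FGKS}, and Kihara \cite{Kih} has applied it
in the hyperarithmetic setting. The idea of averaging over the possible oracles
and discarding the unfavourable ones is already present in \cite{KST}. In
Lemma~\ref{vote} it is applied to closed-open sets instead of martingales, so
that no estimate has to be carried from one level of the tree to the next.

Our notation follows \cite{DH,KST}. We write $\lambda$ for the empty string,
$\sqsubseteq$ for the prefix relation, $\mu$ for Lebesgue measure on $2^\omega$
and $\REC$ for the class of recursive sets. For a set $F$ of binary strings,
$[F]$ is the open class it generates; for a tree $T$, $[T]$ is its class of
infinite branches. Closed-open classes are always given by explicit finite
lists of strings. We fix standard numberings $\varphi_e$ of the partial
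recursive functions and $\Phi_e$ of the Turing functionals.

\begin{df}
A \emph{Schnorr test} is a sequence of uniformly r.e.\ open classes $V_j$ whose
measures are uniformly recursive and satisfy $\mu(V_j)\leq 2^{-j}$. A
\emph{Kurtz test} is a recursive sequence of closed-open classes $V_j$ with
$\mu(V_j)\leq 2^{-j}$. A test \emph{covers} the members of $\bigcap_j V_j$. A set
is \emph{Schnorr (Kurtz) random} if no Schnorr (Kurtz) test covers it.
\end{df}

\noindent
Every Kurtz test is a Schnorr test, so Schnorr random sets are Kurtz random.

\begin{df}
An oracle $A$ is
\begin{itemize}
\item \emph{weakly Schnorr covering} if one Schnorr test relative to $A$ covers
all recursive sets;
\item \emph{weakly Kurtz covering} if $A$ computes a sequence of Kurtz tests
relative to $A$ such that each recursive set is covered by one of them;
\item \emph{weakly meager covering} if $A$ computes a map $f$ on binary strings
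with $\sigma\sqsubseteq f(\sigma)$ such that, for each recursive $B$, only
finitely many $\sigma$ satisfy $f(\sigma)\sqsubseteq B$.
\end{itemize}
\end{df}

\begin{df}\label{weak}
An oracle $A$ is \emph{hyperimmune-free} if every function $f\leq_T A$ has a
recursive upper bound. It is $\DNR$ if some $f\leq_T A$ satisfies
$f(e)\neq\varphi_e(e)$ whenever $\varphi_e(e)$ is defined. It is \emph{Schnorr
trivial} if for each $f\leq_{tt}A$ there is a recursive $g$ with
$f(n)\in\{g(n,0),\ldots,g(n,n)\}$ for all $n$.
\end{df}

\noindent
As in \cite{KST}, we have taken the characterisation of Franklin and Stephan
\cite{FS} as the definition of Schnorr triviality.

\section{Solutions to the Two Problems}

\noindent
The two subsections are independent. Beyond elementary recursion theory, the
first uses only the following basis theorem, and the construction in the second
uses no outside result.

\begin{thm}[Jockusch and Soare \cite{JS}]\label{basis}
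Every nonempty recursively bounded $\Pi^0_1$ class has a hyperimmune-free member.
\end{thm}

\subsection{A Cover of $\REC$ that Computes no Random Set}

\noindent
Define numbers $m_n,\ell_n,k_n$ and finite families $\F_n$ by recursion:
\begin{gather*}
m_n=\prod_{i<n}|\F_i|,\qquad \ell_n=m_n+n,\qquad
k_n=(n+1)\,2^{\ell_0+\cdots+\ell_n},\\
\F_n=\{F\subseteq\{0,1\}^{k_n+n} : |F|\leq k_n\}.
\end{gather*}
We work in the recursively bounded space $\X=\prod_n\F_n$. Since
$k2^{-k}\leq 1/2$ for all $k\in\omega$, each $G\in\X$ satisfies
\begin{equation}\label{small}
\mu([G(n)])\leq 2^{-n-1}.
\end{equation}
For $G,H\in\X$, we say that $G$ \emph{contains} $H$ if $H(n)\subseteq G(n)$ for
all $n$.

\begin{df}
Let $w$ be a rational-valued function with $0\leq w(n)\leq k_n$. An element
$H\in\X$ has \emph{width} $w$ if $|H(n)|\leq w(n)$ for all $n$. A class
$P\subseteq\X$ is \emph{$w$-rich} if every $H$ of width $w$ is contained in some
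member of $P$.
\end{df}

\begin{lem}\label{pigeon}
Let the members of a $w$-rich class $P$ be coloured with $L$ colours, and let
$e\in\omega$. Put $w'(n)=w(n)$ for $n<e$ and $w'(n)=w(n)/L$ for $n\geq e$. Then
there is a set $V$ of at most $m_e$ colours such that the members of $P$ with
colour in $V$ form a $w'$-rich class.
\end{lem}

\begin{proof}
Fix $u\in\prod_{i<e}\F_i$. We claim that there is a colour $y$ such that every
$H\sqsupseteq u$ of width $w'$ is contained in a member of $P$ of colour $y$.
Otherwise, choose a counterexample $H_y$ for each colour $y$ and put
$H(n)=\bigcup_y H_y(n)$. The $H_y$ agree below $e$, so $H$ has width $w$ and is
contained in some $G\in P$. If $G$ has colour $y$, this contradicts the choice of
$H_y$. Now let $V$ consist of one such colour for each of the $m_e$ possible $u$.
\end{proof}

\begin{thm}[{\cite[Theorem 9]{KST}; Question 4.1(7) of \cite{BBNN}}]\label{seven}
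There is a hyperimmune-free set $A$ which is weakly meager covering and weakly
Schnorr covering and which computes no Schnorr random set. In fact, $A$ is weakly
Kurtz covering and computes no Kurtz random set.
\end{thm}

\begin{proof}
Let $E$ be the set of all $e$ such that, for every $G\in\X$, the values
$\Phi_e^G(x)$ with $x<\ell_e$ are defined and lie in $\{0,1\}$. By compactness
$E$ is r.e., and it is infinite. Let $e_0,e_1,\ldots$ be a recursive enumeration
of $E$ without repetitions.

We compute closed-open classes $P_0\supseteq P_1\supseteq\cdots$ and functions
$w_s$ such that $P_s$ is $w_s$-rich, starting with $P_0=\X$ and $w_0(n)=k_n$.
At step $s$, put $e=e_s$ and colour each $G\in P_s$ by the binary string
$\Phi_e^G\restr\ell_e$. Let $w_{s+1}$ be $w_s$ with its values at $n\geq e$
divided by $2^{\ell_e}$. By Lemma~\ref{pigeon} there is a set
$V_e\subseteq\{0,1\}^{\ell_e}$ with $|V_e|\leq m_e$ such that
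\[
P_{s+1}=\{G\in P_s:\Phi_e^G\restr\ell_e\in V_e\}
\]
is $w_{s+1}$-rich. We can find such a $V_e$ effectively. Indeed, by compactness
we can compute an $N$ such that membership in $P_s$ and the colour depend only on
$G\restr N$, and richness is then a finite condition on the first $N$ coordinates.
No $e$ is treated twice, so the choice of $k_n$ gives $w_s(n)\geq n+1$ for all $s$
and $n$.

Let $H(n)$ consist of the strings $\varphi_i\restr(k_n+n)$ with $i\leq n$ that
are defined and binary. These sets are uniformly r.e., so
\[
Q=\{G\in\textstyle\bigcap_s P_s : G\text{ contains }H\}
\]
is a $\Pi^0_1$ class. As $|H(n)|\leq n+1$, each $P_s$ has a member containing
$H$, and so $Q$ is nonempty by compactness. Use Theorem~\ref{basis} to choose a
hyperimmune-free $G\in Q$, and let $A$ be a set Turing equivalent to $G$.

We first check the covering properties. If $B=\varphi_i$ is a recursive set, then
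$B\in[G(n)]$ for all $n\geq i$. By \eqref{small}, the sequences
$([G(i+j)])_{j\in\omega}$ are Kurtz tests relative to $A$, and the $i$-th covers
$B$. Also by \eqref{small}, the classes $\bigcup_{n\geq j}[G(n)]$ form a Schnorr
test relative to $A$, and this test covers $\REC$. For a string $\sigma$ of
length $n$, \eqref{small} lets us choose $A$-recursively an extension $f(\sigma)$
of length $k_n+n$ which is not in $G(n)$. Then $f(\sigma)\sqsubseteq B$ implies
$|\sigma|<i$. Thus $A$ is weakly Kurtz, Schnorr and meager covering.

Finally, let $R$ be a set with $R\leq_T G$. The running time of the reduction has
a recursive bound, since $G$ is hyperimmune-free. Cutting off computations at this
bound, we obtain a functional $\Psi$ which is total and $\{0,1\}$-valued on $\X$
and has $\Psi^G=R$. Given $j$, compute by padding an index $e\geq j$ of $\Psi$.
Then $e\in E$, so we can compute $V_e$. Moreover $R\in[V_e]$ and
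\[
\mu([V_e])\leq m_e2^{-m_e-e}\leq 2^{-j}.
\]
This gives a Kurtz test covering $R$, so $R$ is neither Kurtz nor Schnorr random.
\end{proof}

\subsection{A Nontrivial Set that does not Schnorr Cover $\REC$}

\noindent
We begin with two well-known facts about measure. Let $C_{n,x}$ be the
closed-open class with code $x$ if its measure is at most $2^{-n-4}$, and let
$C_{n,x}=\emptyset$ otherwise. We say that a function $f$ \emph{catches} a set
$B$ if $B\in\bigcup_n C_{n,f(n)}$.

\begin{lem}\label{measure}
\begin{enumerate}
\item[\rm(a)] If $A$ is weakly Schnorr covering, then some $f\leq_T A$ catches
every recursive set.
\item[\rm(b)] If $D_0,D_1,\ldots$ is a recursive sequence of closed-open classes
with $\mu(D_j)\leq 2^{-j-2}$, then some recursive set lies outside
$\bigcup_j D_j$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Take an $A$-r.e.\ open class $V\supseteq\REC$ whose measure is $A$-recursive
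and at most $2^{-4}$. Then $A$ computes closed-open classes
$\emptyset=W_0\subseteq W_1\subseteq\cdots$ with union $V$ and
$\mu(V\setminus W_n)\leq 2^{-n-4}$. Let $f(n)$ be a code for
$W_{n+1}\setminus W_n$.

(b) Let $D=\bigcup_j D_j$. The reals $\mu(D\cap[\sigma])$ are uniformly
recursive. The strict inequality $\mu(D\cap[\sigma])<2^{-|\sigma|}$ holds for
$\sigma=\lambda$. Whenever it holds for $\sigma$, it holds for $\sigma0$ or
$\sigma1$, and we can search for one that works. The resulting recursive set has
no neighbourhood inside the open class $D$, so it is not in $D$.
\end{proof}

\noindent
Let $T_0$ be the tree of all $\sigma\in\omega^{<\omega}$ with $\sigma(n)<(n+1)^2$
for all $n<|\sigma|$. Let $\#\sigma$ be the position of $\sigma$ in the
length-lexicographic order of $T_0$. Thus $\#\lambda=0$, $\#\sigma\geq|\sigma|$,
and $\#$ increases strictly along every branch.

\begin{df}
A node $\tau$ of a tree $T$ is \emph{$k$-wide} in $T$ if it has at least
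$k(|\tau|+1)$ children in $T$. A \emph{condition} is a nonempty recursive tree
$T\subseteq T_0$ in which every node has, for every $k$, a $k$-wide extension.
\end{df}

\noindent
The tree $T_0$ is a condition, and conditions have no leaves. If $T$ is a
condition and $\sigma\in T$, then the tree $T|\sigma$ of nodes of $T$ comparable
with $\sigma$ is again a condition. The next lemma is the main step.

\begin{lem}\label{vote}
Let $T$ be a condition and $\Phi$ a Turing functional. Suppose that for all
$\sigma\in T$ and all $n$ there is a $\tau\sqsupseteq\sigma$ in $T$ with
$\Phi^\tau(n)$ defined. Then there are a condition $S\subseteq T$, a recursive
function $b$ and a recursive set $B$ such that, for every $Y\in[S]$, the function
$\Phi^Y$ is total, is bounded by $b$ and does not catch $B$.
\end{lem}

\begin{proof}
For each $\sigma\in T$, search for a node $\sigma^*\sqsupseteq\sigma$ which is
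$(2\cdot\#\sigma)$-wide in $T$ and has $\Phi^{\sigma^*}(n)$ defined for all
$n<\#\sigma$. The search succeeds: first extend $\sigma$ finitely many times to
obtain the computations, and then extend to a wide node. For each child $\rho$ of
$\sigma^*$ in $T$, put
\[
U_{\sigma,\rho}=\bigcup_{\#\sigma\leq n<\#\rho}C_{n,\Phi^{\rho^*}(n)}.
\]
This closed-open class has measure at most $2^{-\#\sigma-3}$. Let $D_\sigma$ be
the class of all sets that lie in $U_{\sigma,\rho}$ for more than half of the
children $\rho$ of $\sigma^*$ in $T$. By Markov's inequality,
\[
\mu(D_\sigma)\leq 2^{-\#\sigma-2}.
\]
The $D_\sigma$ are closed-open and can be computed from $\sigma$, and $\#$ is
one-one. So Lemma~\ref{measure}(b) gives a recursive set $B$ that lies in no
$D_\sigma$. This means that
\begin{equation}\label{half}
\begin{gathered}
\text{for each $\sigma\in T$, at least half of the children $\rho$}\\
\text{of $\sigma^*$ in $T$ satisfy $B\notin U_{\sigma,\rho}$.}
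\end{gathered}
\end{equation}
We keep just these children. Let $R_0=\{\lambda\}$ and
\[
R_{r+1}=\{\rho\in T:\text{for some $\sigma\in R_r$, $\rho$ is a child of
$\sigma^*$ and $B\notin U_{\sigma,\rho}$}\},
\]
and let $S$ be the tree of all prefixes of members of $\bigcup_r R_r$.

Each $R_r$ is a finite antichain of strings of length at least $r$, computable
from $r$. Each member of $R_{r+1}$ extends a member of $R_r$, and by \eqref{half}
each member of $R_r$ has an extension in $R_{r+1}$. Hence $\nu\in S$ if and only
if $\nu$ is a prefix of a member of $R_{|\nu|}$, so $S$ is recursive. Every node
of $S$ has an extension $\sigma\in R_r$ for each large $r$. By \eqref{half} the
node $\sigma^*$ is $\#\sigma$-wide in $S$, and $\#\sigma\geq r$. Thus $S$ is a
condition.

Now let $Y\in[S]$. For each $r$, $Y$ extends exactly one $\sigma_r\in R_r$. Here
$\sigma_{r+1}$ is a child of $\sigma_r^*$, so $Y$ also extends every
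$\sigma_r^*$. Since $\#\sigma_{n+1}>n$, the value $\Phi^Y(n)$ is defined and is
at most
\[
b(n)=\max\{\Phi^{\sigma^*}(n):\sigma\in R_{n+1}\}.
\]
Given $n$, choose $r$ with $\#\sigma_r\leq n<\#\sigma_{r+1}$. Then
$\Phi^Y(n)=\Phi^{\sigma_{r+1}^*}(n)$, so $C_{n,\Phi^Y(n)}$ is a subclass of
$U_{\sigma_r,\sigma_{r+1}}$, which does not contain $B$. Hence $\Phi^Y$ does not
catch $B$.
\end{proof}

\begin{thm}[{\cite[Theorem 11]{KST}; Question 4.1(9) of \cite{BBNN}}]\label{nine}
There is a hyperimmune-free set $A$ which is not $\DNR$, not Schnorr trivial and
not weakly Schnorr covering.
\end{thm}

\begin{proof}
Let $g_0,g_1,\ldots$ be a noneffective list of the total recursive functions of
two variables. We choose conditions $T_0\supseteq T_1\supseteq\cdots$ as follows.

\emph{Step $2e$.} Suppose that for some $\sigma\in T_{2e}$ and some $n$, no
extension $\tau$ of $\sigma$ in $T_{2e}$ has $\Phi_e^\tau(n)$ defined. Then let
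$T_{2e+1}=T_{2e}|\sigma$, so that $\Phi_e$ is partial on all its branches.
Otherwise, apply Lemma~\ref{vote} to $T_{2e}$ and $\Phi_e$ to obtain $S$, $b_e$
and $B_e$. The tree $S$ is recursive and has no leaves, so it has a recursive
branch $Z$. The total function $\Phi_e^Z$ is recursive, say
$\Phi_e^Z=\varphi_d$. Choose a prefix $\nu$ of $Z$ with
$\Phi_e^\nu(d)=\varphi_d(d)$ and let $T_{2e+1}=S|\nu$.

\emph{Step $2e+1$.} Choose a $2$-wide node $\tau$ of $T_{2e+1}$ and let
$n=|\tau|$. As $\tau$ has more than $n+1$ children, it has a child $\rho$ with
$\rho(n)\notin\{g_e(n,0),\ldots,g_e(n,n)\}$. Let $T_{2e+2}=T_{2e+1}|\rho$.

By compactness there is a $G\in\bigcap_s[T_s]$. Let $A$ be the graph of $G$.
Then $A\equiv_T G$, and $G\leq_{tt}A$ because $G(n)<(n+1)^2$. By the odd steps,
$G$ witnesses that $A$ is not Schnorr trivial.

Every total $f\leq_T A$ equals $\Phi_e^G$ for some $e$, and at step $2e$ the
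second case must have occurred. So $f$ is bounded by $b_e$, satisfies
$f(d)=\varphi_d(d)$ for some $d$, and does not catch the recursive set $B_e$.
Therefore $A$ is hyperimmune-free, is not $\DNR$ and, by
Lemma~\ref{measure}(a), is not weakly Schnorr covering.
\end{proof}

\begin{rem}
In \cite{BBNN} the question is phrased in terms of lowness notions, and two
known characterisations give the translation.
\begin{itemize}
\item Stephan and Yu \cite{SY} proved that a set is low for weak $1$-genericity
if and only if it is hyperimmune-free and not $\DNR$. So the set $A$ of
Theorem~\ref{nine} is low for weak $1$-genericity, as noted in \cite{KST}.
\item Terwijn and Zambella \cite{TZ} proved that $A$ is low for Schnorr tests if
and only if it is recursively traceable, that is, every $f\leq_T A$ admits a
function $g$ as in Definition~\ref{weak}. The function $G$ admits none, so $A$ is
not low for Schnorr tests.
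\end{itemize}
\end{rem}

\end{document}
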